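\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{axiom}{Axiom}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{General Ether Theory without the Proportionality Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General Ether Theory (GET) describes gravity as a medium on a Newtonian background, subject to
\begin{align*}
\partial_0\rho+\partial_i(\rho v^i)&=0,\\
\partial_0(\rho v^j)+\partial_i(\rho v^iv^j+p^{ij})&=0.
\end{align*}
Its derivation postulates that the Euler--Lagrange expressions for the preferred coordinates are constant multiples of the left sides. We require only that they vanish when these equations hold. For Lagrangians of any finite order, with no symmetry assumed, this is the case if and only if
\[
L=L_{GR}+L_{matter}-\tfrac12\gamma_{\mu\nu}g^{\mu\nu}\sqrt{-g}+Q,
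\]
where $\gamma$ is constant and $Q$ drops out of the field equations once the ether equations hold.

A second theorem assumes neither a metric nor a transformation law. Near a non-degenerate equilibrium it derives both from the identification of energy and momentum with the ether variables. The resulting class contains ghost-free massive gravity, and we determine when the equivalence principle is exact in it.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to obtain the GET Lagrangian
\begin{equation}\label{GET}
L=L_{GR}+L_{matter}-\tfrac12\left(\Upsilon g^{00}-\Xi(g^{11}+g^{22}+g^{33})\right)\sqrt{-g}
\end{equation}
(in units $4\pi G=1$), together with the Einstein equivalence principle (EEP), from weaker assumptions than those used so far.

Schmelzer's derivation \cite{S00} rests on two choices. First, the density, momentum and stress of the ether are declared to transform as $g^{\mu\nu}\sqrt{-g}$. This makes it possible to vary the preferred coordinates. Second, the result of the variation is declared to be proportional, for arbitrary fields, to the continuity and Euler equations. The Lagrangian then follows by one integration.

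Section 4.2 of \cite{S00} asks whether this can be weakened, and names the obstacles. A conservation law has many variants which agree only on solutions, and equations can be transformed by integrating factors or Lagrange multipliers. The later version \cite{S12} keeps both choices as axioms. We treat these obstacles in turn.

Integrating factors give no new theories. We allow them to be differential operators of any order, depending on the coordinates, the fields and their derivatives. Theorem \ref{main} shows that they reduce to a constant symmetric matrix, up to terms without effect on harmonic solutions. The reason is that an integrating factor defines a symmetry of the wave operator for every state of the ether, and there are no non-trivial symmetries of this kind.

Other variants of the conservation law do give new theories. Theorem \ref{metric} classifies those with state-dependent coefficients near a non-degenerate equilibrium. It constructs the metric and proves that all derivative terms are generally covariant. The formula which GET postulates for the metric turns out to be one choice among many. Another choice gives an ether without the ghost of (\ref{GET}).

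Lagrange multipliers cannot be admitted: they allow theories with no equivalence principle.

\section{General Ether Theory}

We use the setting of \cite{S00}, with preferred coordinates $X^0=T$ and $X^i$. The ether has a density $\rho>0$, a velocity $v^i$ and a negative definite symmetric pressure tensor $p^{ij}$. We collect them in
\[
t^{00}=\rho,\qquad t^{0i}=\rho v^i,\qquad t^{ij}=\rho v^iv^j+p^{ij}.
\]
Until \S\ref{sec:metric}, the metric is defined by $g^{\mu\nu}\sqrt{-g}=t^{\mu\nu}$.

\subsection{States and local functions}

The material properties $\varphi^m$ are the components of finitely many tensor fields or densities. A \emph{state} is a value of $u^A=(t^{\mu\nu},\varphi^m)$, and a \emph{configuration} is a smooth field $u(x)$ on an open set.

A \emph{local function} is a smooth function of $x$, $u$ and finitely many derivatives of $u$. A \emph{local operator} is a linear differential operator with such coefficients. A star denotes the formal adjoint, and $\partial_\mu$ is the total derivative. A Lagrangian is any local function $L$, with action $S$ and Euler--Lagrange expressions $E_A(L)$.

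We use the Helmholtz theorem \cite[\S5.4]{Olver}. The linearization of an Euler--Lagrange system is self-adjoint. Conversely, on a convex set of states containing $u_0$, a system $E_A$ with self-adjoint linearization has the Lagrangian
\begin{equation}\label{homotopy}
\int_0^1(u-u_0)^AE_A[u_0+\epsilon(u-u_0)]\,d\epsilon,
\end{equation}
which is unique up to a divergence. The set of all states is convex in the variables $\rho,v,p,\varphi$.

\subsection{Conservation laws}

The continuity and Euler equations read
\[
C^\nu\equiv\partial_\mu t^{\mu\nu}=0.
\]
We call a configuration which fulfils them \emph{harmonic}, because $C^\nu=\Box X^\nu$ for the self-adjoint operator $\Box=\partial_\mu\circ t^{\mu\nu}\partial_\nu$.

The expressions $\partial_IC^\nu$ with $|I|<r$ are independent linear functions of the derivatives of $t$ up to order $r$. If they vanish at a point, the Taylor polynomial of $u$ of degree $r$ is harmonic. Hadamard's lemma therefore shows that a local function $f$ which vanishes on harmonic configurations has the form
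\begin{equation}\label{hadamard}
f=\sum_If^I_\nu\,\partial_IC^\nu
\end{equation}
with local coefficients.

Call coordinates $X^\mu(x)$ \emph{admissible} if they preserve the orientation and $dX^0$ is time-like and future directed.

\begin{lemma}\label{coords}
Fix a configuration, a point and $r\ge2$. The $r$-jets of admissible coordinates for which $\Box X$ vanishes to order $r-2$ form a non-empty connected open subset of a vector space. One of them can be chosen as a local function of $u$ which equals the jet of $x$ when $u$ is harmonic.
\end{lemma}

\noindent Proof: Since $\rho>0$, the equations determine recursively all derivatives of $X$ containing $\partial_0$ at least twice. The other derivatives are free. Admissibility restricts only the first derivatives: $dX^0$ lies in a convex cone, and the $dX^i$ complete it to an oriented basis. This set is connected. For the last claim, give the free derivatives the values they have for $X=x$. Qed.

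\medskip
In particular, a tensorial local expression which vanishes on harmonic configurations vanishes identically.

\subsection{Lagrange formalism}

The weak covariant form of $L$ is obtained by expressing the fields in admissible coordinates $X$, evaluating $L$ there, and multiplying by the Jacobian. It is a scalar density built from $u$ and the four scalars $X^\mu$. Its invariance gives, at $X=x$ and for every compactly supported vector field $\xi$,
\begin{equation}\label{noether}
\int\frac{\delta S}{\delta X^\nu}\,\xi^\nu=-\int E_A\,{\cal L}_\xi u^A .
\end{equation}
For a translation-invariant Lagrangian, $\delta S/\delta X^\nu=0$ are the conservation laws for energy and momentum.

The proportionality axiom of \cite{S00,S12} is the identity $\delta S/\delta X^\mu=\gamma_{\mu\nu}C^\nu$ with a constant diagonal matrix $\gamma$. We replace it by the following.

\begin{axiom}[compatibility]\label{compat}
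The expressions $\delta S/\delta X^\mu$ vanish on every configuration which fulfils the continuity and Euler equations.
\end{axiom}

We call a Lagrangian \emph{covariant} if its Euler--Lagrange expressions are tensorial under admissible changes of coordinates and $\delta S/\delta X\equiv0$. We call it \emph{inessential} if its Euler--Lagrange expressions vanish on all harmonic configurations.

\begin{theorem}[general Lagrangian]\label{main}
A Lagrangian fulfils Axiom \ref{compat} if and only if
\begin{equation}\label{general}
L=L_{GR}[g]+L_{matter}[g,\varphi]-\tfrac12\gamma_{\mu\nu}g^{\mu\nu}\sqrt{-g}+Q,
\end{equation}
where $\gamma$ is a constant symmetric matrix, $L_{GR}$ is covariant, $L_{matter}$ is a scalar density built from $g$ and $\varphi$ alone, and $Q$ is inessential. The matrix $\gamma$ and the Euler--Lagrange expressions of $L_{GR}+L_{matter}$ are uniquely determined by $L$.
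\end{theorem}

\noindent Proof: Assume Axiom \ref{compat}.

\emph{Step 1: the integrating factor.} By (\ref{hadamard}), $\delta S/\delta X=MC$ with a $4\times4$ matrix $M$ of local operators. For general $X$ the right side is still linear in $\Box X$ and its derivatives. So at a harmonic configuration with $X=x$, arbitrary variations $\delta u,\delta X$ give
\begin{equation}\label{variation}
\delta\,\frac{\delta S}{\delta X}=M\,\delta C,\qquad
\delta C^\nu=\Box\,\delta X^\nu+\partial_\mu\delta t^{\mu\nu}.
\end{equation}
The block $M\Box$ of the linearized system must be self-adjoint, that is, $\Box M^*=M\Box$.

We apply Lemma \ref{symmetry} of the appendix to each entry. It gives $M^*=\gamma+K\Box$ on harmonic configurations, with a constant matrix $\gamma$ and a local operator $K$. Inserting this and cancelling $\Box$ on the right, we find
\[
\gamma^T-\gamma=\Box(K-K^*).
\]
The product of $\Box$ with a non-zero operator has order at least two, so both sides vanish. Thus on harmonic configurations
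\begin{equation}\label{M}
M=\gamma+\Box K,\qquad\gamma=\gamma^T,\qquad K=K^* .
\end{equation}

\emph{Step 2: subtraction.} Put
\[
L_\gamma=-\tfrac12\gamma_{\mu\nu}t^{\mu\nu},\qquad
L'=L-L_\gamma-\tfrac12\,C\cdot KC .
\]
The weak covariant form of $L_\gamma$ is $-\frac12\gamma_{\mu\nu}t^{\alpha\beta}X^\mu_{,\alpha}X^\nu_{,\beta}$. It contributes $\gamma\,\delta C$ to (\ref{variation}), and the quadratic term contributes $\Box K\,\delta C$. By (\ref{M}), the left side of (\ref{variation}) for $L'$ vanishes for all $\delta u$ and $\delta X$. Self-adjointness of the mixed blocks now gives
\begin{equation}\label{indep}
\frac{\partial E_A(L')}{\partial X^\nu_{,I}}=0\quad\text{for all multi-indices }I .
\end{equation}
By covariance of the formalism, this holds at any point where $\Box X$ vanishes to sufficiently high order.

\emph{Step 3: covariant field equations.} Fix $u$ and a point, and take $r$ large. By (\ref{indep}), $E_A(L')[u,X]$ is constant on the connected set of Lemma \ref{coords}. Call its value $F_A[u]$. It is a local function by the last part of that lemma. It is tensorial because its definition singles out no coordinates. On harmonic configurations it equals $E_A(L')$.

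\emph{Step 4: a Lagrangian for $F$.} Differentiate $F_A[u]=E_A(L')[u,X(u)]$ at a harmonic configuration, in an arbitrary direction $\delta u$. The terms containing the variation of $X(u)$ vanish by (\ref{indep}). So $F$ and $E(L')$ have the same linearization there, and it is self-adjoint. The difference between the linearization of $F$ and its adjoint is tensorial, hence zero everywhere. The Helmholtz theorem gives $F=E(L_c)$ for some Lagrangian $L_c$.

By (\ref{noether}), $\delta S_c/\delta X$ is a tensorial expression formed from $F$. On harmonic configurations it equals $\delta S'/\delta X=0$. It therefore vanishes identically, and $L_c$ is covariant. Define
\[
L_{matter}=\int_0^1\varphi^mF_m[g,\epsilon\varphi]\,d\epsilon,\qquad L_{GR}=L_c[g,0].
\]
The first is a scalar density, and $L_c-L_{GR}-L_{matter}$ is a divergence. Hence $L_{GR}$ is covariant. Since $L'-L_c$ and $C\cdot KC$ are inessential, we obtain (\ref{general}).

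\emph{Step 5: converse and uniqueness.} Each term of (\ref{general}) fulfils Axiom \ref{compat}; for $Q$ this follows from (\ref{noether}). For uniqueness, suppose that $L_c+L_\gamma$ is inessential with $L_c$ covariant. Then the tensor $\delta S_c/\delta t^{\mu\nu}$ has the components $\frac12\gamma_{\mu\nu}$ in every harmonic system. But $2X$ is harmonic along with $X$, and this change divides the components by four. So $\gamma=0$, and then $E(L_c)=0$. The theorem is proved.

\section{Simple properties}

\subsection{Field equations}

The harmonic solutions of $L$ are exactly the harmonic solutions of (\ref{general}) without $Q$. If the conservation laws are equivalent to the ether equations, there are no other solutions.

On these solutions the matter equations are those of $L_{matter}$ and do not contain the preferred coordinates. This is the EEP in the sense of \cite{S00}, which allows non-minimal couplings. We use the term in this sense throughout.

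\subsection{The inessential term}

On any open set of states which is convex in $(t,\varphi)$, the term $Q$ is a divergence plus an expression quadratic in $C$ and its derivatives, with local coefficients.

To see this, represent $Q$ by (\ref{homotopy}) with a constant $u_0$. The homotopy preserves harmonicity, so this representative vanishes on harmonic configurations. By (\ref{hadamard}) and partial integration we may take $Q=\lambda_\nu C^\nu$. On harmonic configurations the equation for $t$ gives $\partial_{(\mu}\lambda_{\nu)}=0$, hence $\partial_\kappa\partial_\mu\lambda_\nu=0$. Lemma \ref{integral} with $d=0$, used twice, shows that there $\lambda_\nu=c_\nu+\omega_{\nu\mu}x^\mu$, with constants $c$ and $\omega=-\omega^T$. The term $(c+\omega x)\cdot C$ is a divergence because $t$ is symmetric. The remainder is quadratic by (\ref{hadamard}).

Such terms can occur even if the two sets of conservation laws are equivalent. Take $\gamma=\eta={\rm diag}(1,-1,-1,-1)$, a scalar $\varphi$, and
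\[
Q=\varphi^2(\Box Y)^2/\sqrt{-g},\qquad Y=X^0-X^1=n_\mu X^\mu .
\]
Then $\delta S/\delta X^\mu=\eta_{\mu\nu}C^\nu+n_\mu J$, where $J$ vanishes when $\Box Y=0$. Contracting with the null vector $\eta^{\mu\nu}n_\nu$ gives $\Box Y$. So $\delta S/\delta X=0$ is equivalent to $C=0$, although the proportionality axiom fails.

\subsection{Symmetries}

Theorem \ref{main} assumes no symmetry. Nevertheless, the field equations on harmonic configurations are invariant under translations and under all admissible linear maps preserving $\gamma$. Conversely, by uniqueness, a linear symmetry of $L$ preserves $\gamma$. Rotation invariance therefore gives $\gamma={\rm diag}(\Upsilon,-\Xi,-\Xi,-\Xi)$, which is (\ref{GET}).

Galilean invariance would force $\Xi=0$, and no integrating factor can repair this. Suppose that $L$ is translation invariant and that $C=M'\,\delta S/\delta X$ for a local operator $M'$ without explicit dependence on $x$. At a constant state all operators have constant coefficients, and linearization gives $M'(k)M(k)=1$ for their symbols. By (\ref{M}), $M(0)=\gamma$. So $\gamma$ is invertible, and $L$ is not Galilean invariant.

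\section{Derivation of the metric and of the equivalence principle}\label{sec:metric}

We now give up the formula for the metric and all transformation laws. The fields $u=(t,\varphi)$ are just functions of the preferred coordinates. The Lagrangian has any finite order and does not depend explicitly on $x$. Its canonical energy-momentum tensor $\theta$ fulfils $\partial_\mu\theta^\mu{}_\nu=-E_Au^A_{,\nu}$.

\subsection{Variants of the conservation laws}

An energy-momentum tensor may be changed by identically conserved terms and by multiples of the field equations. We require that one such variant is the ether tensor.

\begin{axiom}[energy and momentum]\label{em}
There are constants with $\Upsilon\Xi>0$ and smooth functions $R^{A\mu}{}_\nu(u)$ of the state such that, for $\gamma={\rm diag}(\Upsilon,-\Xi,-\Xi,-\Xi)$,
\[
\theta^\mu{}_\nu=\gamma_{\nu\kappa}t^{\mu\kappa}-R^{A\mu}{}_\nu E_A+\psi^\mu{}_\nu,
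\qquad\partial_\mu\psi^\mu{}_\nu\equiv0,
\]
where $\psi$ is a local function.
\end{axiom}

Thus energy is a constant multiple of mass, and momentum a constant multiple of $\rho v$. The proportionality axiom is the special case where $R$ is prescribed by the tensor transformation law. Here $R$ is unknown. We choose the unit of time so that $\gamma=\Xi\eta$.

For many Lagrangians the axiom says only that the two tensors agree on solutions. Let $L$ be a polynomial of degree two in first derivatives, and $\psi$ the divergence of a superpotential affine in them. Suppose that at no state is a non-trivial combination of the $E_A$ free of second derivatives, and that $\theta-\gamma t-\psi$ vanishes on every 2-jet solving $E=0$. This difference and the $E_A$ are affine in second derivatives, with coefficients depending only on $u$. Comparing these coefficients gives a unique smooth $R(u)$. The remainder has no second derivatives and vanishes on $E=0$, hence identically.

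For a $4\times4$ matrix $a$, let $R_a$ be the vector field $R^{A\mu}{}_\nu a^\nu{}_\mu$ on the space of states. Let ${\cal A}_u(k)$ be the symbol of the field equations linearized at a constant state $u$, minus its value at $k=0$.

\begin{axiom}[non-degenerate equilibrium]\label{equil}
There is a constant solution $u_0=(t_0,\varphi_0)$ with two properties.
\begin{itemize}
\item[(a)] The map $a\mapsto(R_at)(u_0)$ has rank ten.
\item[(b)] If constants $z^{A\mu\kappa}=-z^{A\kappa\mu}$ fulfil ${\cal A}_{u_0}(k)z^{\mu\kappa}k_\kappa=0$ for all $k$ and $\mu$, then $z=0$.
\end{itemize}
\end{axiom}

Condition (a) will mean that the elastic moduli are non-degenerate. Condition (b) excludes auxiliary fields and two-form gauge fields. Both concern only the linearized theory.

\subsection{The general Lagrangian}

Let $\mathfrak l$ be the Lorentz algebra and $\mathfrak s$ the space of matrices $s$ with $\eta s$ symmetric. They are orthogonal complements for the trace form. We put
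\[
\tau=(t-t_0)\eta\in\mathfrak s,\qquad D_a=R_a-\tr a,
\]
and define, with $a^\nu{}_\mu=\xi^\nu_{,\mu}$,
\[
\delta_\xi u=\xi^\nu u_{,\nu}+R_a(u).
\]

\begin{theorem}[effective metric]\label{metric}
Assume Axioms \ref{em} and \ref{equil}. Near $u_0$ there is a smooth invertible change of the state variables $u\leftrightarrow(s,\sigma)$, with $s\in\mathfrak s$ and $s=0$ at $u_0$, which has the following properties.
\begin{enumerate}
\item The tensor $g=\eta e^{2s}$ is a Lorentz metric, and $\delta_\xi g={\cal L}_\xi g$. The Lorentz algebra acts on the variables $\sigma$, and they transform as matter fields referred to the tetrad $e^s$.
\item Up to a constant,
\begin{equation}\label{LW}
L=L_{cov}[g,\sigma]+W(s,\sigma).
\end{equation}
The action of $L_{cov}$ is invariant under all $\delta_\xi$. The function $W$ contains no derivatives, is Lorentz invariant and is $O(s^2)$. Its Hessian in $s$ is non-degenerate at $u_0$.
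\item The ether variables are given by
\begin{equation}\label{constitutive}
\Xi\tr(\tau a)=D_aW\quad\text{for all }a .
\end{equation}
\end{enumerate}
Conversely, every Lagrangian (\ref{LW}) with properties 1 and 2 fulfils Axioms \ref{em} and \ref{equil}(a) near a constant solution with $s=0$ and non-degenerate Hessian, if $t$ is defined by (\ref{constitutive}).
\end{theorem}

The theorem is local in the value of $u$. It is exact, and the derivatives of $u$ may be arbitrarily large.

\medskip
\noindent Proof: \emph{Step 1: slowly varying fields.} Axiom \ref{em} is equivalent to the identity
\begin{equation}\label{identity}
E_Au^A_{,\nu}-\partial_\mu(R^{A\mu}{}_\nu E_A)=-\gamma_{\nu\kappa}\partial_\mu t^{\mu\kappa},
\end{equation}
that is, to $\delta_\xi S=\Xi\int\tr(\tau a)$ for compactly supported $\xi$.

Let $U(u)$ be the value of $L$ on constant fields. Then $dU(u_0)=0$, and we normalize $U(u_0)=0$. Apply (\ref{identity}) to $u(\epsilon x)$, divide by $\epsilon$ and let $\epsilon\to0$. The result is (\ref{identity}) with $E_A$ replaced by $U_{,A}$. Subtracting it from (\ref{identity}) shows that the action of $L-U$ is invariant under all $\delta_\xi$.

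The limiting identity also says that
\[
\delta^\mu_\nu U-R^{A\mu}{}_\nu U_{,A}+\gamma_{\nu\kappa}t^{\mu\kappa}
\]
has zero divergence for every field $u(x)$. Being a function of the state alone, it is constant. Its value at $u_0$ gives
\begin{equation}\label{DU}
D_aU=\Xi\tr(\tau a).
\end{equation}

\emph{Step 2: closure.} Let $a=\partial\xi$, $b=\partial\zeta$ and $\chi=\zeta\cdot\partial\xi-\xi\cdot\partial\zeta$. Then
\begin{align*}
[\delta_\xi,\delta_\zeta]u&=\chi\cdot\partial u+R_{\zeta\cdot\partial a-\xi\cdot\partial b}+[R_a,R_b],\\
\partial\chi&=\zeta\cdot\partial a-\xi\cdot\partial b+[a,b].
\end{align*}
So $[\delta_\xi,\delta_\zeta]u-\delta_\chi u$ equals
\[
Z_{a,b}=[R_a,R_b]-R_{[a,b]},
\]
and this variation also leaves the action of $L-U$ invariant:
\[
\int E_A(L-U)\,Z^A_{a,b}=0 .
\]
Vary this identity about a constant state $u$, where $E(L-U)=0$. By self-adjointness we obtain ${\cal A}_u(\partial)Z_{a,b}=0$. This is a local identity, so we may insert $\xi=\xi_0e^{q\cdot x}$ and $\zeta=\zeta_0e^{(k-q)\cdot x}$. Write $z^{\mu\kappa}$ for $Z_{a,b}(u)$ with $a=\xi_0\otimes dx^\mu$ and $b=\zeta_0\otimes dx^\kappa$. Then
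\begin{equation}\label{closure}
{\cal A}_u(k)\,z^{\mu\kappa}q_\mu(k-q)_\kappa=0\quad\text{for all }k,q .
\end{equation}

Condition (b) is the injectivity of a linear map between finite-dimensional spaces, so it persists near $u_0$. It implies that no constant vector $w\ne0$ is annihilated by all ${\cal A}_u(k)$: otherwise $wf^{\mu\kappa}$, with any antisymmetric $f\neq0$, would violate it. The part of (\ref{closure}) quadratic in $q$ therefore gives $z^{(\mu\kappa)}=0$. The linear part and (b) then give $z=0$.

Thus $[R_a,R_b]=R_{[a,b]}$ near $u_0$. By Lie's theorem, the $R_a$ generate a local right action $u\mapsto u\cdot B$ of $GL(4)$ on the states.

\emph{Step 3: Lorentz invariance.} For $b\in\mathfrak l$ we have $\tr b=\tr(\tau b)=0$. Hence $R_bU=D_bU=0$ by (\ref{DU}). Since $[D_b,D_a]=D_{[b,a]}$,
\[
\Xi\tr\big((R_b\tau)a\big)=D_bD_aU=D_{[b,a]}U=\Xi\tr(\tau[b,a]).
\]
Therefore $R_b\tau=[\tau,b]$. In particular, the Lorentz algebra acts on the submanifold $\Sigma=\{\tau=0\}$.

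\emph{Step 4: the metric.} The map in (a) vanishes on $\mathfrak l$, so it is bijective on $\mathfrak s$. By the inverse function theorem,
\[
u=\sigma\cdot e^s,\qquad s\in\mathfrak s,\quad\sigma\in\Sigma,
\]
defines coordinates near $u_0$. Put $g=(e^s)^T\eta e^s=\eta e^{2s}$. For $B$ near the identity, decompose $e^sB=\ell e^{s'}$ with a Lorentz matrix $\ell$ and $s'\in\mathfrak s$. Then
\[
u\cdot B=(\sigma\cdot\ell)\cdot e^{s'},\qquad g'=B^TgB .
\]
So $g$ transforms as a metric, and $\sigma$ by the Lorentz rotation which restores the symmetric tetrad. This is property 1.

\emph{Step 5: the potential.} The restriction $V(\sigma)$ of $U$ to $\Sigma$ is Lorentz invariant. So $\sqrt{-g}\,V$ is a scalar density and is annihilated by all $D_a$. Set
\[
W=U-\sqrt{-g}\,V,\qquad L_{cov}=L-W .
\]
Then $L_{cov}$ is invariant, and (\ref{DU}) becomes (\ref{constitutive}). Also $W=0$ on $\Sigma$. Integrating (\ref{constitutive}) along $\sigma\cdot e^{\epsilon s}$ gives
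\begin{equation}\label{W}
W(s,\sigma)=\Xi\int_0^1e^{(1-\epsilon)\tr s}\,\tr\big(\tau(\epsilon s,\sigma)\,s\big)\,d\epsilon .
\end{equation}
Hence $W=O(s^2)$. Its Hessian at $u_0$ is the form $\Xi\tr((R_s\tau)s')$, which is non-degenerate by (a).

\emph{Step 6: the converse.} Lorentz invariance of $W$ makes the matrix $\tau$ defined by (\ref{constitutive}) an element of $\mathfrak s$. The condition on the Hessian makes $(\tau,\sigma)$ a system of state variables and gives (a). Finally, $\delta_\xi S=\int D_aW=\Xi\int\tr(\tau a)$, which is (\ref{identity}). The theorem is proved.

\subsection{When is the equivalence principle exact?}

By Theorem \ref{metric}, the preferred coordinates can enter the matter equations only through $\partial W/\partial\sigma$. This term has no derivatives and is quadratic in the strain $s$.

\begin{theorem}[Einstein equivalence principle]\label{eep}
In Theorem \ref{metric}, $W$ is independent of $\sigma$ if and only if the coefficients $R_at$ of the ten ether equations do not depend on the material properties. In that case $g$ is a function of $\rho,v,p$ alone, and matter enters only through $L_{cov}$.
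\end{theorem}

\noindent Proof: Suppose $R_at$ depends only on $t$. Then $\tau(\epsilon s,\sigma)$ solves an autonomous differential equation in $\epsilon$ with initial value zero. It does not depend on $\sigma$, and by (\ref{W}) neither does $W$.

Conversely, if $W$ depends only on $s$, then (\ref{constitutive}) makes $t$ an invertible function of $g$ alone. Since $R_ag=a^Tg+ga$, the coefficient $R_at$ is a function of $t$. Qed.

\subsection{An ether without the ghost}

Let $L_{cov}$ describe Einstein gravity without cosmological term, minimally coupled to Klein--Gordon and Maxwell fields which vanish at $u_0$.

Condition (b) holds in this case. For non-null $k$, the kernel of ${\cal A}_{u_0}(k)$ consists of the gauge modes $k_{(\alpha}\xi_{\beta)}$ and $k_\alpha\lambda$. If $z^{\mu\kappa}k_\kappa$ has this form, then its parameters $\xi^\mu_\beta,\lambda^\mu$ are independent of $k$, because $z^{\mu\kappa}k_\kappa$ is linear in $k$. Contraction with $k_\mu$ gives zero by antisymmetry, so the parameters vanish.

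For $j=1,2$ consider
\[
W_j=-\frac{\Xi}{j}\Big(\sqrt{-g}\,\big(\tr e^{-js}-4+j\big)-j\Big).
\]
From $e^{-2s}=g^{-1}\eta$ we find $R_a\tr e^{-js}=-j\tr(e^{-js}a)$. With $t_0=\eta^{-1}$, equation (\ref{constitutive}) gives
\[
t\eta=\sqrt{-g}\,e^{-js}.
\]
The linear part $\tau=\tr s-js$ is invertible, so (a) holds too.

For $j=2$ this is $t^{\mu\nu}=g^{\mu\nu}\sqrt{-g}$, and we recover GET with $\Upsilon=\Xi$. That theory has a scalar ghost \cite{BD}. For $j=1$ the metric of the ether is instead
\begin{equation}\label{ghostfree}
g^{\mu\nu}\sqrt{-g}=\big(\det(t\eta)\big)^{-1/3}\,t^{\mu\alpha}\eta_{\alpha\beta}t^{\beta\nu}.
\end{equation}
For $\Xi>0$, $W_1$ is the mass term of the minimal model of de Rham, Gabadadze and Tolley \cite{dRGT}, in which the sixth mode is absent at the full non-linear level \cite{HR}. So the continuity equation, the Euler equation, their identification with Noether's laws and an exact EEP do not force the ghost. It comes from the postulated formula for the metric.

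\section{Can the assumptions be dropped altogether?}

It is not enough that the ether equations are among the Euler--Lagrange equations. Consider
\[
L=L_{GR}+\lambda_\nu C^\nu+\tfrac12\sum_{j=1,2}\big(\phi_{j,0}^2-c_j^2|\nabla\phi_j|^2\big),\qquad c_1^2\ne c_2^2 .
\]
Every solution is harmonic. But the two scalars propagate on different light cones, neither of which depends on the ether. There is no EEP.

Nor does equality of the two energy-momentum tensors on solutions produce gravity by itself. Let $\theta_0^{\mu\nu}$ be the energy-momentum tensor of a free scalar on Minkowski space, and put
\[
L=\tfrac12\eta^{\mu\nu}\phi_{,\mu}\phi_{,\nu}+\tfrac12\sum_{\mu,\nu}\big(t^{\mu\nu}-t_0^{\mu\nu}-\theta_0^{\mu\nu}\big)^2 .
\]
On solutions, $t-t_0=\theta_0$ is the canonical tensor, and the ether equations are Noether's laws. Yet the theory is only a free scalar, with $t$ as an auxiliary field. Axiom \ref{equil}(b) excludes it.

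\section{Comparison with RTG and massive gravity}

The Lagrangian with $W_2$ is that of Freund, Maheshwari and Schonberg \cite{FMS} and of Logunov's relativistic theory of gravity (RTG) \cite{Logunov}. Theorem \ref{main} applies to these theories as well. It shows that no other non-covariant term, of any order, is compatible with the harmonic condition in the sense of Axiom \ref{compat}, apart from a change of $\gamma$ and inessential terms.

The closest predecessor of Theorem \ref{metric} is the work of Ogievetsky and Polubarinov \cite{OP}. They required a linear divergence condition for a spin-two field on Minkowski space, deduced a gauge symmetry, and constructed the interaction order by order from its closure. They obtained a two-parameter family of mass terms which includes $W_1$ and $W_2$; see \cite{MV} for a modern account. The idea of Step 2 and the use of the symmetric tetrad are theirs. That an identically conserved energy-momentum tensor implies an infinite symmetry group goes back to Noether \cite{Noether}. The coordinates of Step 4 follow the method of non-linear realizations \cite{CWZ}.

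Pitts \cite{Pitts} showed that universal coupling allows an arbitrary mass term. He starts from a flat metric, tensor transformation laws and a gauge-invariant free action. Mukohyama and Volkov \cite{MV} point out that every bimetric potential has a conserved tensor of the type (\ref{constitutive}), and give it for $W_1$. Thus the converse in Theorem \ref{metric} is essentially known, and so is the theory (\ref{ghostfree}).

What we add is the direct statement. It is non-perturbative, allows any derivative order and includes matter. Lorentz invariance, the transformation laws and the gauge invariance of the free theory are conclusions in it.

\section{Comparison with the inverse problem of variational calculus}

Finding all integrating factors of a given system is the multiplier problem of the calculus of variations. Anderson and Duchamp \cite{AD} treat scalar equations of second order. Khavkine \cite{Khavkine} relates the general problem to presymplectic currents and notes that it has no satisfactory general solution. Theorem \ref{main} solves it for the equations $\Box X=0$ with the metric as a variable, and also determines how the Lagrangian depends on the metric and on matter.

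On a fixed flat metric the answer would be different, because the wave operator then has infinitely many symmetries. Their symbols are conformal Killing tensors \cite{Eastwood}. Generic geodesic flows have no non-trivial polynomial integrals \cite{KM}. Lemma \ref{integral} is a statement of this kind for null geodesics, with coefficients allowed to depend on the fields, and we prove it directly.

Recently de Haro \cite{deHaro} showed that conservation in harmonic coordinates singles out the Ricci tensor within a five-parameter ansatz. His argument needs no Lagrangian. Ours needs one, but no ansatz.

\section{Conclusions}

The derivation of GET depends less on its axioms than it appeared to:
\begin{itemize}
\item the proportionality axiom can be replaced by a condition which is necessary and sufficient for the GET field equations on harmonic configurations;
\item constancy and symmetry of $\gamma$, translation invariance and the EEP follow from that condition;
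\item near a non-degenerate equilibrium, the metric and the covariance of all derivative terms follow without any assumed transformation law;
\item the EEP is then exact when the ether coefficients do not involve matter, and a ghost-free theory has this property.
\end{itemize}

We have not combined the two generalizations. Theorem \ref{main} keeps the tensor transformation laws, while Theorem \ref{metric} keeps a constant $\gamma$ and is local in the space of states. Whether the GET predictions of a bounce and of frozen stars extend to other potentials $W$ is also left open.

\appendix
\section{Symmetries of the harmonic operator}

Here the states range over any connected open set. We write $H=t^{\alpha\beta}k_\alpha k_\beta$ and $k^\lambda=t^{\lambda\mu}k_\mu$. For each spatial $k_i\ne0$, the equation
\[
H=\rho(k_0+v^ik_i)^2+p^{ij}k_ik_j=0
\]
has two distinct real roots $k_0$. Hence a polynomial of degree at most one in $k_0$ which vanishes on the cone $H=0$ is zero.

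\subsection{Polynomial waves}

A \emph{wave of degree $r$} at $x_0$ is a field
\[
w^A\,\big(q\cdot(x-x_0)\big)^r/r!,\qquad q\ne0,\quad w^{\mu\nu}q_\nu=0 .
\]
The matter components $w^m$ are arbitrary. Adding a wave to a harmonic configuration leaves it harmonic.

\begin{lemma}\label{waves}
The waves of degree $r$ span the space of homogeneous polynomial fields $h$ of degree $r$ with $\partial_\mu h^{\mu\nu}=0$.
\end{lemma}

\noindent Proof: A linear functional on fields of degree $r$ has the form $P_A(\partial)h^A$, with homogeneous polynomials $P_A$. Its value on a wave is $P_A(q)w^A$. Suppose all these values vanish. Then $P_m=0$, and $P_{\mu\nu}(q)=q_{(\mu}\lambda_{\nu)}(q)$ for each $q\ne0$.

The diagonal entry $P_{\mu\mu}=q_\mu\lambda_\mu$ (no sum) vanishes on the plane $q_\mu=0$, so it is divisible by $q_\mu$. We may therefore take $\lambda$ to be a polynomial. The functional is then $\lambda_\nu(\partial)\partial_\mu h^{\mu\nu}$, which vanishes on the whole space in question. Qed.

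\subsection{Integrals of null geodesics}

\begin{lemma}\label{integral}
Let $n(k)$ be a homogeneous polynomial of degree $d$, of degree at most one in $k_0$, whose coefficients are local functions. Suppose that on every harmonic configuration
\[
\{H,n\}\equiv2k^\lambda\partial_\lambda n-t^{\alpha\beta}_{,\lambda}k_\alpha k_\beta\frac{\partial n}{\partial k_\lambda}=0\quad\text{whenever }H=0 .
\]
Then on harmonic configurations $n=0$ if $d\ge1$. If $d=0$, then $n$ has one constant value on all of them.
\end{lemma}

\noindent Proof: Suppose $n$ depends on derivatives up to order $r\ge1$. Add a wave of degree $r+1$ at $x_0$. At that point the derivatives up to order $r$ are unchanged, and the bracket changes by
\[
2(k^\lambda q_\lambda)\,P_A(q;k)\,w^A,\qquad
P_A(q;k)=\sum_{|I|=r}q_I\,\frac{\partial n}{\partial u^A_{,I}} .
\]
The factor $k^\lambda q_\lambda$ is non-zero on a dense subset of the cone. So $P_Aw^A$ vanishes on the cone, and therefore for all $k$.

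By Lemma \ref{waves}, $n$ is unchanged by every variation of the $r$-th derivatives which preserves harmonicity. These variations connect all harmonic $r$-jets over a given $(r-1)$-jet. We may thus set the $r$-th derivatives in $n$ to zero without changing it on harmonic configurations. By induction, $n=n(x,u;k)$.

Now add a wave of degree one. The change of the bracket gives, on the cone,
\begin{equation}\label{last}
2(k^\lambda q_\lambda)\,w^A\frac{\partial n}{\partial u^A}
=w^{\alpha\beta}k_\alpha k_\beta\;q_\lambda\frac{\partial n}{\partial k_\lambda}.
\end{equation}
Fix a null $k\ne0$, and take $q$ orthogonal to $k$ but not parallel to it. There is a vector $y$ with $y^\lambda q_\lambda=0$ and $y^\lambda k_\lambda=1$. For $w^{\mu\nu}=y^\mu y^\nu$, equation (\ref{last}) gives $q_\lambda\,\partial n/\partial k_\lambda=0$. Such $q$ span the hyperplane orthogonal to $k$, and this hyperplane contains $k$. By Euler's identity,
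\[
d\cdot n=k_\lambda\frac{\partial n}{\partial k_\lambda}=0
\]
on the cone. For $d\ge1$ it follows that $n=0$.

For $d=0$, equation (\ref{last}) and Lemma \ref{waves} give $\partial n/\partial u^A=0$. Then $k^\lambda\partial_\lambda n=0$ for all null $k$, so $n$ is constant. Qed.

\subsection{Symmetry operators}

\begin{lemma}\label{symmetry}
Let $N,N'$ be scalar local operators with $\Box N=N'\Box$ on all harmonic configurations. Then there are a constant $c$ and a local operator $K$ such that $N=c+K\Box$ on all harmonic configurations.
\end{lemma}

\noindent Proof: The coefficient of $\partial_0^2$ in $\Box$ is $\rho>0$. We can therefore divide: $N=K\Box+N_1$, where $N_1$ contains $\partial_0$ at most once. Then
\[
[\Box,N_1]=K_1\Box,\qquad K_1=N'-\Box K-N_1 .
\]
If $N_1$ vanishes on harmonic configurations, we are done. Otherwise let $d$ be the highest order at which it has a coefficient not vanishing on all of them, and let $n$ be its symbol of that order.

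The commutator has order at most $d+1$, with symbol $\{H,n\}$. Since $H$ is a non-zero polynomial, $K_1$ has order at most $d-1$ at every point, and $\{H,n\}$ is a multiple of $H$. By Lemma \ref{integral}, $d=0$ and $n$ is constant. Qed.

\begin{thebibliography}{99}
\bibitem{S00} I. Schmelzer, General Ether Theory, arXiv:gr-qc/0001101.
\bibitem{S12} I. Schmelzer, A generalization of the Lorentz ether to gravity with general-relativistic limit, Adv. Appl. Clifford Algebras 22 (2012) 203; arXiv:gr-qc/0205035.
\bibitem{Olver} P. J. Olver, Applications of Lie Groups to Differential Equations, 2nd ed., Springer, 1993.
\bibitem{BD} D. G. Boulware, S. Deser, Can gravitation have a finite range?, Phys. Rev. D 6 (1972) 3368.
\bibitem{dRGT} C. de Rham, G. Gabadadze, A. J. Tolley, Resummation of massive gravity, Phys. Rev. Lett. 106 (2011) 231101.
\bibitem{HR} S. F. Hassan, R. A. Rosen, Confirmation of the secondary constraint and absence of ghost in massive gravity and bimetric gravity, arXiv:1111.2070.
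\bibitem{FMS} P. G. O. Freund, A. Maheshwari, E. Schonberg, Finite-range gravitation, Astrophys. J. 157 (1969) 857.
\bibitem{Logunov} A. A. Logunov, M. A. Mestvirishvili, The Relativistic Theory of Gravitation, Mir, 1989.
\bibitem{OP} V. I. Ogievetsky, I. V. Polubarinov, Interacting field of spin 2 and the Einstein equations, Ann. Phys. 35 (1965) 167.
\bibitem{MV} S. Mukohyama, M. S. Volkov, The Ogievetsky--Polubarinov massive gravity and the benign Boulware--Deser mode, arXiv:1808.04292.
\bibitem{Noether} E. Noether, Invariante Variationsprobleme, Nachr. Ges. Wiss. G\"ottingen (1918) 235.
\bibitem{CWZ} S. Coleman, J. Wess, B. Zumino, Structure of phenomenological Lagrangians I, Phys. Rev. 177 (1969) 2239.
\bibitem{Pitts} J. B. Pitts, Universally coupled massive gravity, III: dRGT--Maheshwari pure spin-2, Ogievetsky--Polubarinov and arbitrary mass terms, arXiv:1505.03492.
\bibitem{AD} I. M. Anderson, T. Duchamp, Variational principles for second-order quasi-linear scalar equations, J. Differential Equations 51 (1984) 1.
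\bibitem{Khavkine} I. Khavkine, Presymplectic current and the inverse problem of the calculus of variations, arXiv:1210.0802.
\bibitem{Eastwood} M. Eastwood, Higher symmetries of the Laplacian, Ann. of Math. 161 (2005) 1645.
\bibitem{KM} B. Kruglikov, V. S. Matveev, The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta, arXiv:1510.01493.
\bibitem{deHaro} J. de Haro, A bottom-up derivation of Einstein's field equations in harmonic gauge: from wave dynamics to pseudo-Riemannian geometry, arXiv:2611.35023.
\end{thebibliography}
\end{document}
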